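\documentclass[aip,jcp,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Winding angles of long self-avoiding walks: slow crossover to a Gaussian law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the winding angle $\theta$ of an $N$-step self-avoiding walk around a rod. Simulations on the cubic lattice with $N\le10^7$ have suggested that $\langle\theta^2\rangle\propto(\ln N)^{1.5}$ and that the distribution is not Gaussian. Using the renormalization group, we show that both features belong to a slow crossover to a Gaussian law with variance proportional to $\ln N$. We obtain the characteristic function of $\theta$ throughout the crossover in closed form, to next-to-leading order in $\epsilon=4-d$. With one adjustable constant, it matches the published fit to the root mean square angle within 1\% for $10^4\le N\le10^7$. Its effective exponent has a broad maximum of 1.50 in this range and then falls to 1, with $\langle\theta^2\rangle\approx3.9\ln N$ asymptotically. In $d=4$ we find a non-Gaussian law with $\langle\theta^2\rangle\simeq(\ln N)^2/11$. For loop-erased walks on the cubic lattice we prove rigorously that the winding angle is asymptotically Gaussian, with a variance of the order of the logarithm of the size of the walk.
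\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The angle $\theta$ that a walk accumulates around a point (in space dimension $d=2$) or a line (in $d=3$) is the simplest measure of the entanglement of a polymer. Its study goes back to Spitzer,\cite{Spitzer} who found a Cauchy law for planar Brownian motion, and to Edwards.\cite{Edwards} If the center has a finite size and is excluded, a random walk (RW) of $N$ steps obeys\cite{RH87}
\begin{equation}\label{eq:sech}
\lim_{N\to\infty}p\left(x=\frac{2\theta}{\ln N}\right)=\frac{\pi}{4\cosh^2(\pi x/2)},
\end{equation}
so that $\langle\theta^2\rangle\simeq(\ln N)^2/12$. A planar self-avoiding walk (SAW) has instead a Gaussian winding angle with variance $2\ln N$.\cite{Fisher,DS}

For SAWs in $d=3$, theory and simulation have been in conflict. To lowest order in $\epsilon=4-d$, Rudnick and Hu\cite{RH88} obtained a Gaussian with
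\begin{equation}\label{eq:RH}
\langle\theta^2\rangle\simeq(4/\epsilon)\ln N.
\end{equation}
Drossel and Kardar\cite{DK} also expected a Gaussian, because a swollen polymer rarely returns to the center. However, Walter \textit{et al.}\cite{Walter} measured $\langle\theta^2\rangle\propto(\ln N)^{1.50(2)}$ and $\langle\theta^4\rangle/\langle\theta^2\rangle^2=3.74(5)$ for $N\le25000$. Hammer and Kantor\cite{HK} reached $N=10^7$ and obtained the fit
\begin{equation}\label{eq:HK}
\sqrt{\langle\theta^2\rangle}=0.703(4)\,(\ln N)^{0.764(3)}.
\end{equation}
Their moment ratio peaked at 3.73(1) near $N=10^4$ and fell to 3.705(8) at $N=10^7$. They remarked that this could signal a crossover, and they attributed the anomalous exponent to the shrinking of the excluded center relative to the growing walk.

The relevant field theory has since been studied under the name of monodromy defects. Exponents at fixed flux were computed in Refs.~\onlinecite{Soderberg,Giombi}. Feng \textit{et al.}\cite{Feng} recently gave the one-loop renormalization group (RG) flow for flux of order $\epsilon$, following a similar treatment of conical singularities.\cite{MFS}

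In this work we carry that flow to the next order and use it to find the winding angle distribution. Our main result is
\begin{equation}\label{eq:main}
\langle e^{is\theta}\rangle=\left[\frac{q\sinh aL}{a\sinh qL}\right]^{1+\omega},
\end{equation}
where
\begin{equation}\label{eq:par}
\omega=2-\frac1\nu,\qquad a=\frac\omega2,\qquad q^2=a^2+\frac{s^2}{1+\omega},
\end{equation}
and $L=\nu\ln N+L_0$. Here $\nu$ is the size exponent of the SAW and $L_0$ is a non-universal constant. Equation~\eqref{eq:main} contains Eqs.~\eqref{eq:sech} and \eqref{eq:RH} as limits, and it explains Eq.~\eqref{eq:HK} as a transient.

The results for SAWs (Secs.~\ref{sec:RG}--\ref{sec:cubic}) rest on the usual assumptions of the RG and are not mathematical theorems. In Sec.~\ref{sec:LERW} we give a rigorous proof of the Gaussian law for loop-erased walks on the cubic lattice. To our knowledge it is the first such proof for a fractal self-avoiding path in three dimensions.

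\section{Renormalization of the winding center}\label{sec:RG}

In $d$ dimensions we take the rod to be a $(d-2)$-dimensional subspace, with polar coordinates $(r,\varphi)$ around it. Let $Z_N(s)$ be the sum of $e^{is\theta}$ over all $N$-step SAWs that start next to the rod and avoid it. Then $\langle e^{is\theta}\rangle=Z_N(s)/Z_N(0)$. The weight is the phase due to a vector potential $s\nabla\varphi$.\cite{Edwards} By the de Gennes correspondence,\cite{deGennes} the generating function of $Z_N(s)$ is the two-point function, summed over the free end, of the model
\begin{equation}\label{eq:H}
\mathcal H=\int d^dx\left[|(\nabla-is\nabla\varphi)\Phi|^2+t|\Phi|^2+\frac u2|\Phi|^4\right].
\end{equation}
The field $\Phi$ has $n$ complex components, and $n\to0$.

The flux $s$ is not renormalized, because it fixes the phase around an arbitrarily large circle. Coarse graining can only generate terms localized on the rod. These must be $U(n)$ singlets, invariant under the lattice rotations about the rod and under reflections of the coordinates along it. The most relevant is $h|\Phi|^2$, which also describes the exclusion of the rod. Since $|\Phi|^2$ has dimension $d-1/\nu$, the eigenvalue of $h$ at $h=s=0$ is
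\begin{equation}
(d-2)-(d-1/\nu)=-\omega .
\end{equation}
A thin rod is therefore marginal for RWs and irrelevant for SAWs, as is known from the theory of depletion.\cite{Hanke}

We place $u$ at its fixed point and rescale lengths by $e^\ell$. The reflection $\varphi\to-\varphi$ makes all RG functions even in $s$, so
\begin{equation}\label{eq:flowgen}
\frac{dh}{d\ell}=\beta(h,s^2)=-\omega h+O(h^2,s^2).
\end{equation}
The field at the starting point has an additional anomalous dimension $\gamma(h,s^2)$, with $\gamma(0,0)=0$. Stopping the flow at the size of the walk gives
\begin{equation}\label{eq:Z}
Z_N(s)\propto A(s^2)\,F(h(L),s^2)\,e^{-\int_0^L\gamma(h(\ell),s^2)d\ell},
\end{equation}
where the omitted bulk factor does not depend on $s$. The factor $A$ comes from the lattice scale and $F$ from the largest scale. Each of $\beta,\gamma,A,F$ involves a finite range of scales, and we make the standard assumption that they are analytic. We also assume that at $s=0$ an excluded rod flows to $h=0$, as it does near $d=4$.

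Since $\omega>0$, the implicit function theorem gives a stable fixed point $h^*(s)=O(s^2)$, analytic near $s=0$. Let $\xi(s)$ and $\omega(s)$ be the values of $\gamma$ and $-\partial_h\beta$ at that point. For small complex $s$, Eq.~\eqref{eq:Z} yields
\begin{equation}\label{eq:cgf}
\ln\langle e^{is\theta}\rangle=-\xi(s)\,\nu\ln N+\psi(s)+O\big(N^{-\nu\omega(s)}\big),
\end{equation}
with $\xi$ and $\psi$ analytic. Hence every cumulant of $\theta$ grows at most linearly in $\ln N$. With $\sigma^2=\nu\xi''(0)$,
\begin{align}
\langle\theta^2\rangle&=\sigma^2\ln N+\text{const}+O(N^{1-2\nu}\ln N),\label{eq:asym}\\
\langle\theta^4\rangle/\langle\theta^2\rangle^2&=3+O(1/\ln N),
\end{align}
and the limit law is Gaussian. The positive constant $\sigma^2$ is computed in Sec.~\ref{sec:eps}.

This argument applies directly in $d=3$, where $2\nu-1\approx0.175$. The correction has a simple meaning. The $j$-th monomer lies next to the rod with probability of order $j^{-2\nu}$, in line with the slope of about $-1.2$ measured in Ref.~\onlinecite{HK}. The part of the walk beyond step $j$ therefore touches the rod with probability of order $j^{1-2\nu}$. The shrinking of the center does increase the winding, but the increase converges.

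\section{Winding angle of RWs}\label{sec:RW}

For $u=0$ the flow can be found exactly in any $d$. The sum over the free end selects the mode that does not depend on $\varphi$ or on the position along the rod. At distances much smaller than the walk, this mode satisfies $(r\partial_r)^2f=s^2f$.

The region $r<e^\ell$ can be replaced by the boundary condition $rf'/f=h(\ell)$ at $r=e^\ell$, and the value of $f$ at the starting point is then $f(e^\ell)\exp(-\int_0^\ell h\,d\ell')$. Thus
\begin{equation}\label{eq:free}
\beta=s^2-h^2,\qquad\gamma=h .
\end{equation}
An excluded rod has $h=\infty$ initially, so $h=s\coth s\ell$. Equation~\eqref{eq:Z} gives $\langle e^{is\theta}\rangle\simeq sL/\sinh sL$ with $L\simeq\frac12\ln N$. This is the Fourier transform of Eq.~\eqref{eq:sech}.

Here $\xi(s)=|s|$ is not analytic, because $\omega=0$. When $\omega$ is small but positive, the singularity is rounded over the range $|s|\sim\omega$, which we examine next.

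\section{SAWs near four dimensions}\label{sec:eps}

\subsection{The flow equation}

We count $s$, $h$, $u$ and $1/L$ as quantities of order $\epsilon$, and keep $n$ general for the moment. Define $w=(n+1)u/8\pi^2$. At the bulk fixed point $w=(n+1)\epsilon/(n+4)$ to first order, so $w=\omega+O(\epsilon^2)$.

Since $\gamma=h$ at $u=0$, we may use $\gamma$ itself as the coupling $h$. The terms of $\beta$ without $u$ are given by Eq.~\eqref{eq:free}. There is no term independent of both $h$ and $s$, and the term linear in $h$ at $s=0$ is exactly $-\omega h$. Through third order only two coefficients remain unknown:
\begin{equation}\label{eq:ansatz}
\beta=s^2-h^2-\omega h+w(b_1s^2-b_2h^2)+O(\epsilon^4).
\end{equation}
Both multiply the first power of $u$, so they can be evaluated in $d=4$. Solving Eq.~\eqref{eq:ansatz} at fixed small $s>0$, to first order in $w$, gives
\begin{align}
\xi(s)&=s+\tfrac w2\left[-1+(b_1-b_2)s+O(s^2)\right],\label{eq:m1}\\
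\omega(s)&=2s+w\left[(b_1+b_2)s+O(s^2)\right].\label{eq:m2}
\end{align}
These exponents do not depend on the RG scheme, and we can compute them by first-order perturbation theory.

The change of the free propagator at coincident points caused by the flux is\cite{Giombi}
\begin{equation}
-\frac1{8\pi^2r^2}\Big[\sum_{j}|j+s|-\sum_j|j|\Big]=-\frac{s(1-s)}{8\pi^2r^2},
\end{equation}
where each sum over the integers is defined by analytic continuation. Multiplied by $(n+1)u$, it acts on the field as a potential $-ws(1-s)/r^2$. The radial exponent then satisfies $\xi^2=s^2-ws(1-s)$, which gives the known result\cite{Soderberg,Giombi}
\begin{equation}\label{eq:xi1}
\xi(s)=s-\tfrac w2(1-s).
\end{equation}

The dimension of $|\Phi|^2$ on the rod is $2+\omega(s)$. To find it we map $\mathbb R^4$ to the cylinder $\mathbb R\times S^3$, where dimensions become energies. The lowest mode, $r^s$, has energy $E=1+s$. Its normalized wave function obeys $f^2=(1+s)\tau^s/2\pi^2$, where $\tau=r^2/|\mathbf x|^2$ is uniformly distributed on $[0,1]$ over $S^3$. The operator corresponds to the singlet state with one particle and one antiparticle in this mode. Their direct interaction (weight 1) and annihilation (weight $n$) shift the energy by
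\begin{equation}
\frac{(n+1)u}{4E^2}\int_{S^3}f^4=\frac w{1+2s}.
\end{equation}
Adding the one-particle shifts of Eq.~\eqref{eq:xi1},
\begin{equation}\label{eq:om1}
\omega(s)=2\xi(s)+\frac w{1+2s}=2s-ws+O(ws^2).
\end{equation}

Comparison with Eqs.~\eqref{eq:m1} and \eqref{eq:m2} gives $b_1-b_2=1$ and $b_1+b_2=-1$. Hence $b_1=0$ and $b_2=-1$, and
\begin{equation}\label{eq:flow}
\frac{dh}{d\ell}=s^2-\omega h-\frac{h^2}{1+\omega}+O(\epsilon^4).
\end{equation}
The terms of order $\epsilon^2$ agree with Ref.~\onlinecite{Feng} after a shift and a rescaling of $h$.

The coefficients $b_1$ and $b_2$ do not depend on $n$, so the solvable limit $n\to\infty$ provides an independent check. There $\omega=\epsilon$, and $\xi$ is fixed by the gap equation\cite{Giombi}
\begin{equation}
\sum_j\left[g\big(\sqrt{(j+s)^2+\xi^2-s^2}\big)-g(|j|)\right]=0,
\end{equation}
with $g(\mu)=\Gamma(\mu+1-\epsilon/2)/\Gamma(\mu+\epsilon/2)$. Since $g''(0)=O(\epsilon)$, its expansion reads
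\begin{equation}
g'(0)\xi+(\xi^2-s^2)\sum_{j\ge1}\frac{g'(j)}j+s^2\sum_{j\ge1}g''(j)=O(\epsilon^3).
\end{equation}
We have $g'(0)=1+\epsilon\gamma_E+O(\epsilon^2)$, where $\gamma_E$ is Euler's constant, and $g(\mu)=\mu^{1-\epsilon}[1+O(\epsilon/\mu^2)]$ for $\mu\ge1$. Up to $O(\epsilon)$, the two sums therefore equal $1/\epsilon+\gamma_E-1$ and $-1$. This gives $s^2-\epsilon\xi-(1-\epsilon)\xi^2=O(\epsilon^4)$, which is the fixed point condition of Eq.~\eqref{eq:flow}.

\subsection{The distribution}

An excluded rod starts with $h$ of order one or larger, and the term $-h^2$ quickly drives it into the perturbative range. This initial stage depends on $s$ only at order $s^2=O(\epsilon^2)$. To our accuracy it merely shifts the origin of $\ell$. The solution of Eq.~\eqref{eq:flow} that diverges at $\ell=0$ is
\begin{equation}\label{eq:sol}
h(\ell)=(1+\omega)(q\coth q\ell-a).
\end{equation}

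In Eq.~\eqref{eq:Z}, $A$ is constant up to $O(\epsilon^2)$, while $F\propto1+F_1h(L)+O(\epsilon^2)$. The term $F_1h(L)$ is equivalent to replacing the upper limit of the integral by $L-F_1$. Both ends of the flow are thus absorbed into the single constant $L_0$. Integrating the difference between Eq.~\eqref{eq:sol} and its value at $s=0$, we obtain Eq.~\eqref{eq:main}. At fixed $s/\epsilon$ and $\epsilon L$ its error is of order $\epsilon^2$, up to logarithms.

The product formula for $\sinh$ turns Eq.~\eqref{eq:main} into
\begin{equation}\label{eq:prod}
\langle e^{is\theta}\rangle=\prod_{j\ge1}\Big(1+\frac{\lambda_js^2}{1+\omega}\Big)^{-(1+\omega)},
\end{equation}
with $\lambda_j=(a^2+\pi^2j^2/L^2)^{-1}$. Each factor is the characteristic function of a difference of two gamma variables, so Eq.~\eqref{eq:main} defines a probability distribution. Its cumulant of order $2p$ is $(2p)!\,p^{-1}(1+\omega)^{1-p}\sum_j\lambda_j^p$. With $y=aL$,
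\begin{equation}\label{eq:var}
\langle\theta^2\rangle=\frac{y\coth y-1}{a^2},
\end{equation}
\begin{equation}\label{eq:kurt}
\frac{\langle\theta^4\rangle}{\langle\theta^2\rangle^2}=3+\frac3{1+\omega}\,\frac{y^2/\sinh^2y+y\coth y-2}{(y\coth y-1)^2}.
\end{equation}

For $y\ll1$ the variance has the RW form $L^2/3$. For $y\gg1$ it has the form of Eq.~\eqref{eq:asym}, with
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{2\nu^2}{2\nu-1}\left[1+O(\epsilon^2)\right].
\end{equation}
Inserting $\nu=\frac12+\frac\epsilon{16}+\dots$ recovers Eq.~\eqref{eq:RH} as the leading term. Even at $\epsilon=2$, where $\nu=3/4$, Eq.~\eqref{eq:sigma} gives $9/4$, compared with the exact value 2.

\subsection{Four dimensions}

In $d=4$ the SAW coupling decays as $w\simeq1/4\ell$. For $s$ of order $1/L$ and $L\to\infty$, only the leading terms of the flow survive, so $dh/d\ell=s^2-h^2-h/4\ell$.

Setting $h=f'/f$ gives $f''+f'/4\ell=s^2f$. For an excluded center the solution is the one that vanishes at $\ell=0$, namely $f=\ell^{3/8}I_{3/8}(|s|\ell)$. Therefore
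\begin{equation}
\langle e^{is\theta}\rangle\simeq\frac{(|s|L/2)^{3/8}}{\Gamma(11/8)\,I_{3/8}(|s|L)},\qquad L\simeq\tfrac12\ln N .
\end{equation}
It follows that $\langle\theta^2\rangle\simeq(\ln N)^2/11$ and that the moment ratio tends to $81/19$. These limits involve no truncation error. They differ from the RW values $(\ln N)^2/12$ and $21/5$, although self-avoidance is marginally irrelevant.

\section{SAWs on the cubic lattice}\label{sec:cubic}

We now extrapolate Eq.~\eqref{eq:main} to $d=3$, using\cite{CD} $\nu=0.587597$. This gives $\omega=0.2982$ and $\sigma^2=3.94$. Table~\ref{tab} compares Eq.~\eqref{eq:var} with the published fit, Eq.~\eqref{eq:HK}. All entries are values of the formulas, and no new simulations are involved. The only adjusted quantity is $L_0=1.5$. For comparison, the fit to cubic lattice RWs in Ref.~\onlinecite{HK} corresponds to $L_0\approx1.2$.

\begin{table}
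\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$ & \multicolumn{2}{c}{$\sqrt{\langle\theta^2\rangle}$} & $2\alpha_{\rm eff}$ & $\langle\theta^4\rangle/\langle\theta^2\rangle^2$\\
 & Eq.~\eqref{eq:HK} & Eq.~\eqref{eq:var} & Eq.~\eqref{eq:eff} & Eq.~\eqref{eq:kurt}\\ \hline
$10^2$ & 2.26 & 2.40 & 1.25 & 3.90\\
$10^3$ & 3.08 & 3.14 & 1.40 & 3.89\\
$10^4$ & 3.83 & 3.86 & 1.47 & 3.87\\
$10^5$ & 4.55 & 4.56 & 1.50 & 3.85\\
$10^6$ & 5.23 & 5.22 & 1.50 & 3.83\\
$10^7$ & 5.88 & 5.87 & 1.50 & 3.80\\
$10^{10}$ & (7.72) & 7.62 & 1.43 & 3.73\\
$10^{20}$ & (13.1) & 12.1 & 1.23 & 3.49
\end{tabular}
\end{ruledtabular}
\caption{The crossover formulas with $L_0=1.5$, and the power law fitted to simulations in Ref.~\onlinecite{HK}. Parentheses mark extrapolations of that fit.}
\label{tab}
\end{table}

The agreement is better than 1\% from $N=10^4$ to $10^7$. The reason a power law fits so well can be seen from the effective exponent
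\begin{equation}\label{eq:eff}
2\alpha_{\rm eff}=\frac{d\ln\langle\theta^2\rangle}{d\ln\ln N}=\frac{\nu\ln N}{L}\cdot\frac{y\coth y-y^2/\sinh^2y}{y\coth y-1}.
\end{equation}
The first factor rises towards 1, while the second falls from 2 to 1. Their product has a very flat maximum, equal to 1.50, near $N=10^6$. The measured exponents are\cite{Walter,HK} 1.50(2) and 1.528(6).

The growth of the segment variances seen in Ref.~\onlinecite{HK} has the same origin. The slope $d\langle\theta^2\rangle/d\ln N=\sigma^2(\coth y-y/\sinh^2y)$ increases with $N$ but is bounded. At $N=10^7$ it has reached about 80\% of its limit.

The shape of the distribution changes even more slowly. The moment ratio in Eq.~\eqref{eq:kurt} decreases by only 0.07 between $N=10^4$ and $10^7$, and it is still above 3.1 at $N=10^{100}$. Equation~\eqref{eq:prod} also implies exponential tails with decay rate $\sqrt{(1+\omega)/\lambda_1}$. This accounts for the apparent collapse of the data on a non-Gaussian curve.

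The ratio is reproduced less accurately than the variance: at $N=10^7$ we find 3.80, against the measured 3.705(8). The leading order, in which $1/(1+\omega)$ is replaced by 1, gives 4.04. Replacing it by $1-\omega$, which is equally valid at our order, gives 3.73 and leaves Eq.~\eqref{eq:var} unchanged. The discrepancy is thus comparable to the truncation error. Since the ratio must return to 3, a maximum at some $N$ is unavoidable. Equation~\eqref{eq:kurt} describes only the descent, and it does not predict the position of the maximum.

\section{The Gaussian argument for loop-erased walks}\label{sec:LERW}

The usual argument for a Gaussian law\cite{Fisher,DK} writes $\theta$ as a sum of contributions $\Delta\theta_i$ from segments of geometrically growing size. It requires these to have bounded moments and weak dependence. The first requirement was questioned for $d=3$ in Ref.~\onlinecite{HK}, because a three-dimensional walk can return to the rod. That objection applies equally to the loop-erased walk, the self-avoiding path obtained by erasing the loops of a RW in the order in which they form. For this model we can prove both requirements. The planar case was treated by Schramm.\cite{Schramm}

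We place the sites at $\mathbb Z^3+(\frac12,\frac12,0)$, so that no walk touches the $z$ axis. Let $S$ be a simple RW from $(\frac12,\frac12,0)$, and let $\Lambda$ be its infinite loop erasure. Let $B_i=\{|\mathbf x|<2^i\}$, and let $T_i$ be the first exit time of $S$ from $B_i$. We write $\theta_m$ for the winding angle of $\Lambda$ around the $z$ axis up to its first exit from $B_m$. Set $\Delta\theta_0=\theta_0$ and $\Delta\theta_i=\theta_i-\theta_{i-1}$. Odd moments vanish by reflection symmetry. Below, $c$ and $C$ denote positive constants independent of the scale, and $\|X\|_p=\langle|X|^p\rangle^{1/p}$.

\medskip\noindent\textbf{Theorem.} \textit{For all large $m$,
\begin{equation}\label{eq:thm}
cm\le\langle\theta_m^2\rangle\le Cm,
\end{equation}
and every cumulant of $\theta_m$ is $O(m)$. Consequently $\theta_m/\sqrt{\langle\theta_m^2\rangle}$ converges to a standard Gaussian, together with all its moments, and $\langle\theta_m^4\rangle/\langle\theta_m^2\rangle^2=3+O(1/m)$.}
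\medskip

We use the Harnack inequality, the invariance principle, and the following known results. A time $t$ is called a cut time if $S[0,t]$ and $S[t+1,\infty)$ are disjoint.
\begin{enumerate}
\item[(A)] A RW hits a ball of radius $\rho\ge1$ at distance $R$ with probability at most $C\rho/R$. Its Green function satisfies $G(\mathbf x,\mathbf x')\le C/(1+|\mathbf x-\mathbf x'|)$.\cite{LawlerBook}
\item[(B)] For $j\ge3$, the exit distributions from $B_{i+j}$ of RWs started at any two sites of $B_{i+1}$ agree within a factor $1+O(2^{-j})$.\cite{LawlerBook}
\item[(C)] The probability of a cut time in $[t,2t]$ is bounded below uniformly in $t$.\cite{LawlerCut}
\item[(D)] (Lemma 3.3 of Ref.~\onlinecite{SS}.) There is $\eta\in(0,1]$ with the following property. Let $1<\rho<R$, and let $\mathbf v$ be a site farther than $R$ from $S(0)$. With probability at least $1-C(\rho/R)^2$, the following holds for every $t$ at which the loop erasure of $S[0,t]$ meets the ball of radius $\rho$ about $\mathbf v$: its part before the first entry into that ball is avoided by an independent RW from $\mathbf v$ with probability at most $(\rho/R)^\eta$.
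\end{enumerate}

We also need a way to bound windings. Consider the two half-planes $\{x=y,\ \pm x>0\}$. A path makes a \emph{switch} each time it visits one of them after having last visited the other. A path with $V$ switches has winding angle at most $\pi(V+2)$ in absolute value. The steps of $\Lambda$ are steps of $S$ taken in the same order, so loop erasure cannot increase the number of switches.

\subsubsection*{Step 1: Cut times are frequent}

We show that, conditionally on any $S[0,T_i]$,
\begin{equation}\label{eq:cut}
P\big(\text{no cut time in }[T_i,T_{i+j})\big)\le Ce^{-cj}.
\end{equation}
Similar iterations appear in Refs.~\onlinecite{LawlerCut,Jarai}.

Call a trial at scale $i$ successful if the walk started at $T_i$ has a cut time before $T_{i+j_0}$, after which it avoids $B_i$. Such a time is also a cut time of $S$. Apply (C) with $t=2^{2i+j_0}$. The probabilities of visiting $B_i$ after $t$ steps and of leaving $B_{i+j_0}$ within $2t$ steps both tend to zero as $j_0\to\infty$. For a fixed large $j_0$, a trial therefore succeeds with probability at least $c$.

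A failure becomes known at a stopping time, either at $T_{i+j_0}$ or at a later visit to $B_{i+j_0}$. We start the next trial at the smallest $i'$ such that $B_{i'}$ contains the path so far. By (A), $i'-i$ has a uniform exponential tail. For small $\kappa>0$, the conditional average of $e^{\kappa(i'-i)}\mathbf 1_{\rm failure}$ is therefore uniformly less than one. Summing over the number of failures proves Eq.~\eqref{eq:cut}.

\subsubsection*{Step 2: The segments have bounded moments}

We first show that, for $\rho\ge1$,
\begin{equation}\label{eq:hit}
P(\Lambda\text{ comes within }\rho\text{ of }\mathbf v)\le C(\rho/|\mathbf v|)^{1+\eta}.
\end{equation}
We may assume $|\mathbf v|\ge100\rho$. Consider the successive times at which $S$ reaches distance $2\rho$ from $\mathbf v$ after having been within distance $\rho$. Their expected number is at most $C\rho/|\mathbf v|$.

Suppose that $\Lambda$ comes within $\rho$ of $\mathbf v$. At one of these times the loop erasure already contains $\Lambda$ up to its first entry into the ball of radius $8\rho$, and $S$ afterwards avoids the part before this entry. Apply (D) with radii $8\rho$ and $|\mathbf v|/2$, and use the Harnack inequality to move the starting point away from $\mathbf v$. Unless the loop erasure is exceptional in the sense of (D), the avoidance has conditional probability at most $C(\rho/|\mathbf v|)^\eta$. Summing over the times proves Eq.~\eqref{eq:hit}.

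Now let $R=2^i$ and let $\delta$ be small. The $i$-th segment of $\Lambda$, between its exits from $B_{i-1}$ and $B_i$, uses only steps made after $T_{i-1}$. By (A), it enters $\{|\mathbf x|<\delta^{1/2}R\}$ with probability at most $C\delta^{1/2}$. The remaining sites within $\delta R$ of the axis, if there are any, are covered by balls of radius $4\delta R$ at heights near $\pm j\delta R$, with $j\ge c\delta^{-1/2}$. By Eq.~\eqref{eq:hit}, $\Lambda$ meets one of them with probability at most $C\sum_jj^{-1-\eta}\le C\delta^{\eta/2}$. Except with probability $C\delta^{\eta/2}$, the segment therefore lies in
\[
\mathcal D=\{r\ge\delta R,\ |\mathbf x|\le2R\}.
\]

Let $V$ count the switches of $S$ when only its visits to $\mathcal D$ are recorded. After a switch at distance $r$ from the axis, the walk needs a mean time of at least $cr^2$ to move a distance $r/2$. It cannot switch again before doing so. For any starting point $\mathbf x_0$ this gives
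\begin{equation}
\langle V\rangle\le C\!\!\sum_{r(\mathbf x)\ge\delta R/2,\ |\mathbf x|\le3R}\!\!\frac{G(\mathbf x_0,\mathbf x)}{r(\mathbf x)^2}\le C\ln^2\delta ,
\end{equation}
because each dyadic range of $r$ contributes at most $C|\ln\delta|$. Markov's inequality and the strong Markov property then yield $P(V>t)\le Ce^{-ct/\ln^2\delta}$. Choosing $|\ln\delta|=t^{1/3}$, we obtain, uniformly in $i$,
\begin{equation}\label{eq:tail}
P(|\Delta\theta_i|>t)\le Ce^{-ct^{1/3}}.
\end{equation}

\subsubsection*{Step 3: The segments are weakly dependent}

For $j\ge3$, erase the loops of $S[T_{i-j},T_{i+j}]$ alone, with $T_k=0$ for $k<0$. Let $Y_{ij}$ be the winding angle of the resulting path between its exits from $B_{i-1}$ and $B_i$. If its absolute value exceeds $j^3$, replace it by zero.

Loop erasure acts separately on the two sides of a cut time. Hence $Y_{ij}=\Delta\theta_i$ when three conditions hold: $|\Delta\theta_i|\le j^3$; there is a cut time in $[T_{i-j},T_{i-1})$, or else $j>i$; and $S$ does not return to $B_{i+1}$ after $T_{i+j}$. By Eqs.~\eqref{eq:cut} and \eqref{eq:tail} and by (A), these conditions fail with probability at most $Ce^{-cj}$. H\"older's inequality gives
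\begin{equation}\label{eq:loc}
\|\Delta\theta_i-Y_{ij}\|_p\le C_pe^{-c_pj}.
\end{equation}

Consider the joint cumulant of $\Delta\theta_{i_1},\dots,\Delta\theta_{i_p}$, and let $k$ be the largest gap between the ordered indices. For large $k$, replace each variable by $Y_{ij}$ with $j=\lfloor k/4\rfloor$. By (B), all moments then factorize across the gap, up to an error that is exponentially small in $k$. A joint cumulant vanishes when the moments factorize, so this one is at most $C_pe^{-c_pk}$ in absolute value. There are at most $C_pm(k+1)^{p-1}$ choices of indices with largest gap $k$. Summing over $k$ shows that every cumulant of $\theta_m$ is $O(m)$.

\subsubsection*{Step 4: The variance grows linearly}

Let $\mathcal F_i$ be the history of $S$ up to $T_i$. The increments
\[
D=\langle\theta_m|\mathcal F_{b+K}\rangle-\langle\theta_m|\mathcal F_b\rangle
\]
over disjoint blocks of scales are orthogonal. It is therefore enough to find $K$ such that $\|D\|_2\ge c$ for all large $b$ with $b+K\le m$. We do this by comparing $S$ with a RW $S'$ that spirals the other way.

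Let $S'$ coincide with $S$ until $T_b$, and let the two continue independently until they leave $B_{b+j_1}$. For large $j_1$, (B) allows us to couple their continuations so that, with probability at least 0.99, they leave $B_{b+2j_1}$ at the same site and make the same steps afterwards.

For an integer $W$, let $\Psi_\pm$ rotate each sphere about the $z$ axis, by an angle that changes continuously from 0 for $|\mathbf x|\le2^{b+1}$ to $\mp2\pi W$ for $|\mathbf x|\ge2^{b+2}$. This map is the identity except in the shell between these radii. It adds $\mp2\pi W$ to the winding angle of any path from $B_{b+1}$ to the exterior of $B_{b+2}$. Let $\mathcal E$ be the event that all of the following hold.
\begin{enumerate}
\item[(i)] $S(T_b)$ is at least $2^{b-1}$ from the axis, and $S[T_{b-2},T_b]$ has at most $V_0$ switches.
\item[(ii)] Between their exits from $B_b$ and $B_{b+j_1}$, the paths $\Psi_+S$ and $\Psi_-S'$ stay outside $B_{b-1}$ and within an angle $1/10$ of the direction of $S(T_b)$. In particular, they make no switches there.
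\item[(iii)] After leaving $B_{b+j_1}$, neither walk returns to $B_{b+3}$, and each makes at most $V_0$ switches before leaving $B_{b+j_2}$.
\item[(iv)] The coupling succeeds, $S$ has a cut time in $[T_{b+3j_1},T_{b+j_2})$, and $S$ avoids $B_{b+2j_1+1}$ after $T_{b+3j_1}$.
\end{enumerate}

We choose $j_1$, then $j_2$, then $V_0$ large, all independently of $W$. Brownian motion does not hit a line, so the invariance principle bounds the numbers of switches in (i) and (iii) in probability. Together with (A) and Eq.~\eqref{eq:cut}, this shows that (i) has probability at least $1/2$, and that (iii) and (iv) jointly have probability at least $1/2$ given (i) and (ii).

Now fix $W=V_0+3$. Condition (ii) holds if each walk closely follows a prescribed spiral. By the invariance principle, this has probability bounded below for large $b$. Thus $P(\mathcal E)\ge p_0>0$.

On $\mathcal E$ the two loop erasures agree until they leave $B_{b-2}$. They also agree beyond the cut point in (iv), which is a cut point of both walks. In between, their images under $\Psi_+$ and $\Psi_-$ have at most $2V_0+2$ switches each. For every $k\ge b+j_2$ we therefore have
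\begin{equation}\label{eq:diff}
\theta_k-\theta'_k\ge4\pi W-2\pi(2V_0+4)=4\pi\quad\text{on }\mathcal E .
\end{equation}

Take $K$ even with $K\ge2j_2$, and put $k=b+K/2$. Apply Eq.~\eqref{eq:loc} with $j=b+K-i$ for $i\le k$, and with $j=i-b-2j_1$ for $i>k$. By the Markov property,
\begin{equation}
\big\|\langle\theta_m|\mathcal F_{b+K}\rangle-\theta_k-U\big\|_2\le Ce^{-cK},
\end{equation}
where $U$ is a function of $S[T_{b+2j_1},T_{b+K}]$ only. The same holds for $S'$, and $U=U'$ on $\mathcal E$. The term $\langle\theta_m|\mathcal F_b\rangle$ is common to both walks. Equation~\eqref{eq:diff} now gives
\begin{equation}
2\|D\|_2\ge\|(D-D')\mathbf 1_{\mathcal E}\|_2\ge4\pi\sqrt{p_0}-Ce^{-cK},
\end{equation}
which is positive for large $K$. This proves the lower bound in Eq.~\eqref{eq:thm}.

The normalized cumulants of order $p\ge3$ are then $O(m^{1-p/2})$, and the method of moments completes the proof. $\square$

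\medskip
The Gaussian limit in distribution also holds at a fixed number of steps $N$. The number of steps that $\Lambda$ needs to leave $B_m$ is, in probability, of order $2^{md_f}$, where $d_f$ is its fractal dimension.\cite{HLS} Step 2 bounds the winding of every part of a segment. The angle after $N$ steps therefore differs from $\theta_m$, with $m=\lfloor(\log_2N)/d_f\rfloor$, by an amount that is bounded in probability.

\section{Summary and discussion}

A rod is a marginal perturbation for a RW and a weakly irrelevant one for a SAW in $d=3$. Within the RG, this implies that the winding angle of the SAW is asymptotically Gaussian with variance proportional to $\ln N$, and that the approach is governed by the exponent $2\nu-1\approx0.175$. Equation~\eqref{eq:main} describes the whole crossover to next-to-leading order in $\epsilon$. It reconciles the prediction of Rudnick and Hu with the simulations, and it identifies the exponent 1.5 as the maximum of an effective exponent.

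The numerical values in $d=3$, including $\sigma^2\approx3.9$, come from a truncated expansion whose error at $\epsilon=1$ is not rigorously controlled. A mathematical proof for the uniform SAW on the cubic lattice remains open. For loop-erased walks the Gaussian law is proved without any scaling hypothesis. The essential input is that the exponent in Eq.~\eqref{eq:hit} exceeds one, which is the counterpart of $\omega>0$.

The Gaussian regime of the SAW is far beyond the reach of simulations, but the crossover can be tested at accessible lengths. If the axis passes through the centers of plaquettes, no site is excluded and the flow starts from $h=0$. Equation~\eqref{eq:flow} then gives $h=s^2(1-e^{-\omega\ell})/\omega+O(s^4)$, and hence
\begin{equation}
\langle\theta^2\rangle=\frac{2L}\omega-\frac2{\omega^2}\left(1-e^{-\omega L}\right),
\end{equation}
with its own value of $L_0$. This curve differs from Eq.~\eqref{eq:var} but has the same asymptotic slope, so a simulation of both geometries would be a direct test of the theory.

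\end{document}
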